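\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{D_{\rm KL}}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textit{#1}\enspace}

\title{Forgetting at Every Scale: The Fine-Grained Flow--Cut Gap\\
Is $(\log\log n)^{1/2+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose every set containing a fraction $p$ of the volume of an undirected
$n$-vertex graph has boundary capacity at least $\beta p\log(1/p)$. Anand
showed that the product demand can then be routed with congestion
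$O(\log\log n/\beta)$, and conjectured that the factor $\log\log n$ can be
removed. We disprove the conjecture and determine the exponent of this
factor. The congestion is always
$O(\sqrt{\log\log n\,\log\log\log n}/\beta)$, and some graphs require
$\Omega(\sqrt{\log\log n}/(\beta\log\log\log n))$.

Both proofs account for motion by mutual information. Halving the information
that a vertex carries about a random variable takes a move of expected length
$O(1/\beta)$. We show that the information about $M$ nested variables can be
halved together, in any weighted sum, by a move of length $O(\sqrt M/\beta)$.
We apply this to the tails of a random walk. For the lower bound we build a
graph in which a path must reverse direction at $M$ time scales, while each
of its steps reveals only $O(\log M)$ bits.

As a consequence, every graph of total capacity $W$ has a decomposition into
$\phi$-flow expanders that cuts capacity
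$O(\phi W\log n\sqrt{\log\log n\,\log\log\log n})$. The previous bound was
$O(\phi W\log n\log\log n)$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A sparse cut prevents a graph from routing flow between all pairs of its
vertices. Leighton and Rao~\cite{LR99} proved a converse with a loss of
$O(\log n)$, and bounded-degree expanders show that the loss is needed. Those
examples have very small sets, even single vertices, whose conductance is
comparable to that of a bisection. A recursive partitioning algorithm can
afford to cut off such sets. A vertex that moves to a piece of relative size
$p$ uses up $\log(1/p)$ of its total allowance of $\log n$ halvings. It is
therefore natural to compare flows with cuts whose conductance has been
divided by $\log(1/p)$.

The ratio in this comparison is the \emph{fine-grained flow--cut gap}.
Anand~\cite{Anand26} recently bounded it by $O(\log\log n)$ and conjectured
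that this factor can be removed. The conjecture would say that a graph with
the edge isoperimetry of the hypercube routes as well as the hypercube. It
would also give flow-expander decompositions with the optimal overhead
$O(\log n)$. We show that the gap is unbounded, and that it is close to the
square root of Anand's bound.

Our starting point is the analysis of Vaughn's cut player~\cite{Vaughn26}.
Vaughn tracks the mutual information between the origin of a walk and its
present position. If two populations that merge have different means for some
label, a Hellinger estimate charges the difference to lost information. The
losses telescope even though the label changes from round to round. We use
distances to a target vertex as labels. The same accounting then bounds how
far a walk can drift from a target that knows little about it. The main new
step is to find a target that is close to the origin of the walk and yet
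knows little about the walk at every time scale.

\subsection{Results}\label{sec:results}

Let $G=(V,E)$ be a connected undirected graph with $n\ge2$ vertices and
positive capacities $c$. Let $\pi$ be a positive probability vector on $V$.
Write $F(G,\pi)$ for the largest $F$ such that $F\pi(u)\pi(v)$ units can be
routed simultaneously for all ordered pairs $(u,v)$ within the capacities.
Put
\begin{equation}\label{eq:beta}
 \beta(G,\pi)=\min_{\varnothing\ne S\subsetneq V}
       \frac{c(\partial S)}{\pi(S)\log(1/\pi(S))}.
\end{equation}
Restricting the minimum to $\pi(S)\le1/2$ changes it by at most a constant
factor. We formalize the fine-grained flow--cut gap as the supremum
$\gamma(n)$ of $\beta(G,\pi)/F(G,\pi)$ over graphs with at most $n$ vertices.
In this normalization Anand's conjecture reads $\gamma(n)=O(1)$.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $G$ and $\pi$ there is a nonempty proper set $S\subset V$ with
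\[
 c(\partial S)\le O\!\left(\sqrt{\log\log n\,\log\log\log n}\right)
          F(G,\pi)\,\pi(S)\log\frac1{\pi(S)} .
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For every sufficiently large $n$ there is a graph $G$ with at most $n$
vertices such that, with $\pi$ proportional to weighted degree,
\[
 \beta(G,\pi)\ge\Omega\!\left(\frac{\sqrt{\log\log n}}{\log\log\log n}\right)
          F(G,\pi).
\]
We may take $G$ to be a unit-capacity multigraph with at most $n^{1+o(1)}$
edges.
\end{theorem}

Thus $\gamma(n)=(\log\log n)^{1/2+o(1)}$. The two bounds differ by a factor
$(\log\log\log n)^{3/2}$.

\paragraph{Flow-expander decompositions.}
Let $\deg(v)$ be the weighted degree of $v$ in $G$. A set $U$ is a
\emph{$\phi$-flow expander} if every multicommodity demand on $U$ with total
demand at most $\deg(v)$ at each $v$ can be routed in $G[U]$ with congestion
at most $1/\phi$.

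\begin{corollary}[Decomposition]\label{cor:decomp}
For every $\phi>0$, an undirected graph with $n$ vertices and total capacity
$W$ can be partitioned into $\phi$-flow expanders so that the edges between
parts have total capacity
\[
        O\!\left(\phi W\log n\sqrt{\log\log n\,\log\log\log n}\right).
\]
\end{corollary}

These are existence statements, and we do not give a polynomial-time
algorithm for finding the cut of Theorem~\ref{thm:upper}. Also,
Theorem~\ref{thm:lower} concerns a single cut. It does not exclude a
different proof of overhead $O(\log n)$ in Corollary~\ref{cor:decomp}.

\subsection{Prior work}\label{sec:prior}

\paragraph{Region growing.}
Leighton and Rao~\cite{LR99} obtain a cut by growing a ball in the metric
dual to the flow problem. Seymour~\cite{Seymour95} charges the boundary of a
ball to the logarithm of its relative volume, and loses a factor
$\log\log n$ in choosing its radius. Bansal, Katzelnick, and
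Schwartz~\cite{BKS24} used partitions at several size scales to approximate
cutwidth within $\log^{1+o(1)}n$. The closest work to ours is Anand's greedy
region growing, which gives the fine-grained gap
$O(\log\log n)$~\cite[Theorem~1.5]{Anand26}. The conjecture follows that
theorem.

\paragraph{Flow-expander decompositions.}
Recursing on Leighton--Rao cuts removes capacity $O(\phi W\log^2n)$. Bansal,
Jambulapati, and Saranurak~\cite{BJS26} reduced the overhead from $\log^2n$
to $O(\log n\exp(\sqrt{\log\log n}))$, and Anand reduced it to
$O(\log n\log\log n)$~\cite[Theorem~1.4]{Anand26}. Both give polynomial-time
algorithms. We know of no better bound even without a limit on running time.
Overhead $\Omega(\log n)$ is necessary already for cut expanders
(see~\cite{BJS26}).

\paragraph{Information in the cut--matching game.}
Khandekar, Khot, Orecchia, and Vishnoi~\cite{KKOV07} used entropy to analyze
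the game of Khandekar, Rao, and Vazirani~\cite{KRV09}. From
Vaughn~\cite[Section~3]{Vaughn26} we take the comparison of arriving and
stationary mass in Lemma~\ref{lem:decay}, and the charging of mean gaps to
telescoping information in Lemma~\ref{lem:drift}. We reprove both in the form
we need. Vaughn's attenuation step is not used.

\paragraph{Other tools.}
The passage from cuts to an $L^1$ logarithmic Sobolev inequality is
standard~\cite{BH97}. Lemma~\ref{lem:drift} uses the forward and backward
martingales of Lyons and Zheng~\cite{LZ88}, in a discrete form close to that
of Naor, Peres, Schramm, and Sheffield~\cite{NPSS06}. The partial sums in
Lemma~\ref{lem:filtration} satisfy the recursion familiar from the Parisi
formula~\cite{Panchenko13}. The lower bound uses bipartite Ramanujan
graphs~\cite{MSS18}, although any family of cubic bipartite expanders would
do.

\subsection{Technical overview}\label{sec:overview}

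By duality we are given edge lengths of total volume one, and must bound the
average distance between two independent vertices.

\paragraph{Where the double logarithm comes from.}
Run a reversible walk whose squared step lengths accumulate at constant rate.
The cut condition implies that after time $t$ the walk carries
$O(1/(\beta^2t))$ information about its origin. While this information falls
from $s$ to $s/2$, the walk runs for time $O(1/(\beta^2s))$ and its expected
distance from the origin grows by
$O(\sqrt{s/(\beta^2s)})=O(1/\beta)$. There are about $\log\log n$ such
halvings between $\log n$ and one. Adding their costs gives the known bound.

\paragraph{A target that knows less.}
The estimate just used holds for any target $Y$ in place of the origin. If a
stretch of the walk lasts for time $t$ and shares information $I$ with $Y$,
then the expected distance to $Y$ grows by $O(\sqrt{tI})$ along it. We fix
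the entire walk and move the target. Let $Z_0,\ldots,Z_M$ be successively
longer tails of the walk. If the move reduces every $I(Z_j;Y)$ by a large
factor, then the whole walk drifts very little from $Y$. Its last vertex is
nearly independent of $Y$, so the length of the move bounds the average
distance.

\paragraph{Sharing one move among the scales.}
Choose $Y$ to minimize a multiple of its expected distance from the origin
plus a weighted sum of the informations $I(Z_j;Y)$. Across any edge,
optimality bounds the range of a weighted sum of $M+1$ log-likelihood ratios.
Suitable partial sums form a supermartingale confined to this range. The
\emph{squares} of its increments therefore fit in the square of the range,
and Cauchy--Schwarz loses only $\sqrt{M+1}$. The cut condition turns this
bound on each edge into a bound on the information. We space the tails by
factors of about $\log\log n$ and halve the information
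$O(\log\log\log n)$ times.

\paragraph{Why a square root remains.}
Our example has $M$ position coordinates, each with a label in an expander.
A label makes progress only when its coordinate travels back and forth
across an interval. The interval lengths are far apart. Most of the edges
that we assign positive length could serve any one label, since a row of a
Hadamard matrix moves every coordinate at once. This keeps all cuts large. A
path, however, has only $O(M)$ choices of step. Reversing a coordinate at
average speed $\eta$ puts $\Omega(\eta^2)$ information about the step into
the corresponding time scale. These informations telescope to $O(\log M)$,
so the average coordinate advances at speed $O(\sqrt{\log M/M})$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Flows and lengths.}
For edge lengths $\ell\ge0$, let $d$ be the shortest-path distance and put
$D_\ell=\sum_{u,v}\pi(u)\pi(v)d(u,v)$. Linear programming duality gives
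\begin{equation}\label{eq:duality}
 \frac1{F(G,\pi)}=\max\Bigl\{D_\ell:\ \ell\ge0,\ \sum_e c_e\ell_e=1\Bigr\}.
\end{equation}

\paragraph{Information.}
All random variables take finitely many values. We write $I(\cdot\,;\cdot)$
for mutual information and $\KL$ for relative entropy. We use the chain rule,
Pinsker's inequality $\|p-q\|_1^2\le2\KL(q\Vert p)$, and the convexity of
mutual information over couplings with fixed marginals. For a function $h$,
\begin{equation}\label{eq:hellinger}
 |\EE_qh-\EE_ph|^2\le2\bigl(\EE_qh^2+\EE_ph^2\bigr)\KL(q\Vert p).
\end{equation}
To see this, write $q-p=(\sqrt q+\sqrt p)(\sqrt q-\sqrt p)$ and apply
Cauchy--Schwarz, using $\|\sqrt q-\sqrt p\|_2^2\le\KL(q\Vert p)$. This is the
estimate behind the information charge in~\cite{Vaughn26}.

\begin{lemma}[Cuts bound information]\label{lem:cuts}
Let $Y$ have law $\pi$, let $Z$ be jointly distributed with $Y$, and let
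$p_v$ be the law of $Z$ given $Y=v$. With $\beta=\beta(G,\pi)$,
\[
          \beta\,I(Z;Y)\le\sum_{uv\in E}c_{uv}\|p_u-p_v\|_1 .
\]
\end{lemma}
\begin{proof}
For $g\ge0$ on $V$, put
$\Ent(g)=\EE_\pi[g\log g]-\EE_\pi g\log\EE_\pi g$. This is the supremum of
$\EE_\pi[gh]$ over $h$ with $\EE_\pi e^h\le1$. Writing $g$ as the integral of
the indicators of $S_t=\{g>t\}$ therefore gives
\[
 \Ent(g)\le\int_0^\infty\pi(S_t)\log\frac1{\pi(S_t)}\,dt
  \le\frac1\beta\int_0^\infty c(\partial S_t)\,dt
  =\frac1\beta\sum_{uv\in E}c_{uv}|g(u)-g(v)| .
\]
Apply this to $g(v)=p_v(z)$ and sum over $z$. The entropies sum to $I(Z;Y)$.
\end{proof}

\paragraph{Conventions.}
Logarithms are natural, $0\log0=0$, and iterated logarithms in asymptotic
bounds are taken to be at least one. The letter $C$ denotes an absolute
constant that may change between occurrences. In
Sections~\ref{sec:walk} and~\ref{sec:forget} we merge parallel edges, write
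$\beta=\beta(G,\pi)$, and fix lengths $\ell>0$ with $\sum_ec_e\ell_e=1$. By
continuity it suffices to bound $D_\ell$ for such positive lengths.

\section{A walk and its information}\label{sec:walk}

Choose $\tau>0$ so small that
$\tau\sum_{v:\,uv\in E}c_{uv}/\ell_{uv}\le\pi(u)/2$ for every $u$. Define a
transition matrix by
\[
       \pi(u)P(u,v)=\tau c_{uv}/\ell_{uv}\qquad(uv\in E),
\]
with all remaining probability at $P(u,u)$. It is reversible with respect to
$\pi$, and $P(u,u)\ge1/2$. Let $X_0,X_1,\ldots$ be the stationary walk. Since
$d(u,v)\le\ell_{uv}$ on each edge,
\begin{equation}\label{eq:second-moment}
       \EE\,d(X_0,X_1)^2\le2\tau\sum_ec_e\ell_e=2\tau .
\end{equation}

\subsection{How quickly the origin is forgotten}

\begin{lemma}[Decay of information]\label{lem:decay}
For every $k\ge1$, $I(X_0;X_k)\le2/(\beta^2\tau k)$.
\end{lemma}
\begin{proof}
Put $I_k=I(X_0;X_k)$. Let $p_u$ be the law of $X_0$ given $X_k=u$, and let
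$p'_v$ be its law given $X_{k+1}=v$. The Markov property gives
\[
 I_k-I_{k+1}=I(X_0;X_k\mid X_{k+1})
       =\sum_{u,v}\pi(u)P(u,v)\KL(p_u\Vert p'_v).
\]
Mass arriving from $u$ and mass staying at $v$ both join the population
$p'_v$. By the triangle inequality and Pinsker's inequality,
\[
 \|p_u-p_v\|_1^2\le4\KL(p_u\Vert p'_v)+4\KL(p_v\Vert p'_v).
\]
Multiply by $\pi(u)P(u,v)$ and sum over $u\ne v$. The last divergence
receives total weight $\pi(v)(1-P(v,v))\le\pi(v)P(v,v)$. Each edge is counted
in both directions, so
\[
 2\tau\sum_{uv\in E}\frac{c_{uv}}{\ell_{uv}}\|p_u-p_v\|_1^2
       \le4(I_k-I_{k+1}).
\]
Lemma~\ref{lem:cuts} and Cauchy--Schwarz now give
\[
 \beta^2I_k^2
 \le\Bigl(\sum_ec_e\ell_e\Bigr)
       \sum_{uv\in E}\frac{c_{uv}}{\ell_{uv}}\|p_u-p_v\|_1^2
 \le\frac2\tau(I_k-I_{k+1}).
\]
As long as $I_{k+1}>0$ this implies $1/I_{k+1}-1/I_k\ge\beta^2\tau/2$.
Summing from $k=0$ proves the claim.
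\end{proof}

\subsection{Drift away from a target}

The target in the next lemma may depend on the whole walk. For a vertex $y$
define
\[
       f_y(v)=d(v,y),\qquad \psi_y=\tfrac12(f_y+Pf_y).
\]

\begin{lemma}[Drift costs information]\label{lem:drift}
Let $Y$ be any random vertex jointly distributed with the stationary walk.
For $0\le a\le b$,
\[
 \bigl|\EE[\psi_Y(X_b)-\psi_Y(X_a)]\bigr|
       \le\sqrt{8\tau(b-a)\,I(X_a,\ldots,X_b;Y)} .
\]
Moreover $\EE|\psi_Y(X_k)-d(X_k,Y)|\le\sqrt{\tau/2}$ for every $k$.
\end{lemma}
\begin{proof}
Define the forward and backward sums
\[
 \Sigma^+=\sum_{k=a+1}^b\bigl(f_Y(X_k)-Pf_Y(X_{k-1})\bigr),\qquad
 \Sigma^-=\sum_{k=a+1}^b\bigl(f_Y(X_{k-1})-Pf_Y(X_k)\bigr).
\]
Their difference telescopes to
$\Sigma^+-\Sigma^-=2\psi_Y(X_b)-2\psi_Y(X_a)$.

Consider term $k$ of $\Sigma^+$ and condition on $Y,X_a,\ldots,X_{k-1}$. Let
$q$ be the conditional law of $X_k$, let $p=P(X_{k-1},\cdot)$, and put
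$h(v)=f_Y(v)-f_Y(X_{k-1})$. The conditional mean of the term is
$\EE_qh-\EE_ph$. We have $|h(v)|\le d(X_{k-1},v)$ for every value of $Y$.
After averaging over the conditioning, both $\EE_qh^2$ and $\EE_ph^2$ are
therefore at most $2\tau$ by \eqref{eq:second-moment}. By the Markov
property, the average of $\KL(q\Vert p)$ is
\[
       i_k=I(X_k;Y\mid X_a,\ldots,X_{k-1}).
\]
Thus \eqref{eq:hellinger} and Cauchy--Schwarz bound the absolute mean of the
term by $\sqrt{8\tau i_k}$. The chain rule gives
$\sum_ki_k\le I(X_a,\ldots,X_b;Y)$, and hence
\[
       |\EE\Sigma^+|\le\sqrt{8\tau(b-a)\,I(X_a,\ldots,X_b;Y)} .
\]
The reversed walk has the same law, so the same bound holds for $\Sigma^-$.
This proves the first claim. For the second, use
$|Pf_y(u)-f_y(u)|\le\sum_vP(u,v)d(u,v)$ and \eqref{eq:second-moment}.
\end{proof}

\section{Forgetting at every scale}\label{sec:forget}

Let $Z$ be a random variable, each of whose values has positive probability.
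Call $Z_0,\ldots,Z_M$ \emph{nested} if $Z_M=Z$ and each $Z_{j-1}$ is a
function of $Z_j$. Fix positive weights $\alpha_0,\ldots,\alpha_M$.

\subsection{Two distributions along a filtration}

\begin{lemma}[Bounded likelihood ratios]\label{lem:filtration}
Let $p,q$ be strictly positive laws for $Z$, and let $p_j,q_j$ be the
resulting laws of $Z_j$. Put $L_j=\log(q_j(Z_j)/p_j(Z_j))$. If
$\Psi=\sum_{j=0}^M\alpha_jL_j$ takes all its values in an interval of length
$\delta$, then
\[
       \sum_{j=0}^M\alpha_j\|p_j-q_j\|_1\le2\delta\sqrt{M+1}.
\]
\end{lemma}
\begin{proof}
All expectations are under $p$. Let $Z_{-1}$ be constant, let $L_{-1}=0$, and
put
\[
 D_j=L_j-L_{j-1},\qquad A_j=\sum_{i\ge j}\alpha_i,\qquad
 \Psi_j=\sum_{i\le j}A_iD_i .
\]
Then $\Psi_{-1}=0$, $\Psi_M=\Psi$, and $\Psi_j$ is a function of $Z_j$.

\proofstep{The partial sums stay in the interval.}
The function $e^{D_j}$ is a ratio of conditional laws, so
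$\EE[e^{D_j}\mid Z_{j-1}]=1$. Given any value of $Z_{j-1}$, the increment
$D_j$ therefore takes a nonnegative value and a nonpositive value. Thus
$\Psi_{j-1}$ lies between the minimum and maximum of $\Psi_j$. By downward
induction every $\Psi_j$ lies in the interval $[m-\delta,m]$ that contains
the values of $\Psi$.

\proofstep{Their increments are square-summable.}
Jensen's inequality gives $\EE[D_j\mid Z_{j-1}]\le0$. Hence $U_j=m-\Psi_j$ is
a submartingale with values in $[0,\delta]$. It follows that
\[
 \EE U_j^2-\EE U_{j-1}^2
  =\EE(U_j-U_{j-1})^2+2\EE[U_{j-1}(U_j-U_{j-1})]\ge A_j^2\,\EE D_j^2 .
\]
Summing gives $\sum_jA_j^2\,\EE D_j^2\le\delta^2$.

\proofstep{Returning to total variation.}
We have
$\|p_j-q_j\|_1=2\EE(1-e^{L_j})_+\le2\EE|L_j|\le2\sum_{i\le j}\EE|D_i|$.
Exchanging the sums and applying Cauchy--Schwarz yields
\[
 \sum_j\alpha_j\|p_j-q_j\|_1\le2\sum_iA_i\,\EE|D_i|\le2\delta\sqrt{M+1}.
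 \qedhere
\]
\end{proof}

\subsection{Choosing the target}

For a random vertex $Y$ coupled with $Z$, write
\[
       J(Y)=\sum_{j=0}^M\alpha_jI(Z_j;Y),\qquad K=4\sqrt{M+1}/\beta .
\]

\begin{proposition}[Simultaneous forgetting]\label{prop:forget}
Let $X$ be a function of $Z$ with law $\pi$. For every integer $r\ge0$ there
is a random vertex $Y$ with law $\pi$, coupled with $Z$, such that
\[
       \EE\,d(X,Y)\le(2r+1)K,\qquad J(Y)\le2^{-r}J(X).
\]
\end{proposition}
\begin{proof}
If $J(X)=0$, take $Y=X$. Otherwise, for each $\kappa>0$ let $Y_\kappa$
minimize
\begin{equation}\label{eq:objective}
       \kappa\,\EE\,d(X,Y)+J(Y)
\end{equation}
over all couplings of the law of $Z$ with $\pi$. The couplings form a compact
polytope and the objective is continuous, so a minimizer exists. Let
$\rho(z,v)$ be its joint law.

\proofstep{The minimizer has full support.}
Mix $\rho$ with the independent coupling, giving the latter weight
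$\varepsilon$. By convexity each term of \eqref{eq:objective} increases by at
most $O(\varepsilon)$. If $\rho$ has a zero entry, then $I(Z_M;Y)$ decreases
by $\Omega(\varepsilon\log(1/\varepsilon))$ as $\varepsilon\to0$. This would
contradict minimality.

\proofstep{Optimality across an edge.}
Let $p_{v,j}$ be the law of $Z_j$ given $Y_\kappa=v$. Write $x(z)$ and $z_j$
for the values of $X$ and $Z_j$ when $Z=z$. Up to terms that depend only on
$z$ or only on $v$, the derivative of \eqref{eq:objective} in the entry
$\rho(z,v)$ is
\[
       \kappa\,d(x(z),v)+\sum_j\alpha_j\log p_{v,j}(z_j).
\]
Fix an edge $uv$ and two values $z,z'$. Adding $\varepsilon$ at $(z,v)$ and
$(z',u)$ and subtracting it at $(z,u)$ and $(z',v)$ preserves both marginals.
Either sign of $\varepsilon$ is allowed. Consequently
\[
 \kappa\bigl(d(x(z),v)-d(x(z),u)\bigr)
       +\sum_j\alpha_j\log\frac{p_{v,j}(z_j)}{p_{u,j}(z_j)}
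\]
does not depend on $z$. The first term lies in
$[-\kappa\ell_{uv},\kappa\ell_{uv}]$. Lemma~\ref{lem:filtration} applies with
$\delta=2\kappa\ell_{uv}$ and gives
\[
       \sum_j\alpha_j\|p_{u,j}-p_{v,j}\|_1\le4\kappa\ell_{uv}\sqrt{M+1}.
\]
Multiply by $c_{uv}$, sum over the edges, and apply Lemma~\ref{lem:cuts} to
each $Z_j$. We obtain
\begin{equation}\label{eq:slope}
       J(Y_\kappa)\le K\kappa .
\end{equation}

\proofstep{Lowering the price of distance.}
Put $R_\kappa=\EE\,d(X,Y_\kappa)$ and $\kappa_0=J(X)/K$. Comparing
$Y_{\kappa_0}$ with the choice $Y=X$ gives $R_{\kappa_0}\le K$. Comparing
$Y_{\kappa/2}$ with $Y_\kappa$ and using \eqref{eq:slope} gives
\[
 \tfrac\kappa2R_{\kappa/2}\le\tfrac\kappa2R_\kappa+K\kappa,
 \qquad\text{so}\qquad R_{\kappa/2}\le R_\kappa+2K .
\]
At $\kappa=2^{-r}\kappa_0$ we have $R_\kappa\le(2r+1)K$, and
\eqref{eq:slope} gives $J(Y_\kappa)\le2^{-r}J(X)$.
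\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:beta} and \eqref{eq:duality} it suffices to show that
$D_\ell=O(\sqrt{\log\log n\,\log\log\log n}/\beta)$. Set
\[
 Q=\max\{8,\lceil\log\log n\rceil\},\qquad
 M=\max\{1,\lceil\log\log n/\log Q\rceil\},
\]
so that $Q^M\ge\log n$. Take $\tau$ as in Section~\ref{sec:walk}, with
$\tau\le1/(\beta^2Q^M)$ in addition.

\proofstep{The tails of the walk.}
Put $k_j=\lceil2/(\beta^2\tau Q^j)\rceil$ for $0\le j<M$, and put $k_M=0$.
With $N=k_0$, let
\[
       Z_j=(X_{k_j},X_{k_j+1},\ldots,X_N),\qquad\alpha_j=Q^{-j}.
\]
These variables are nested, $Z_0=X_N$, and $Z_M$ determines $X_0$. For $j<M$
the Markov property and Lemma~\ref{lem:decay} give
$I(Z_j;X_0)=I(X_{k_j};X_0)\le Q^j$. Also $I(Z_M;X_0)\le\log n\le Q^M$. Thus
$J(X_0)\le M+1$.

Apply Proposition~\ref{prop:forget} with
$r=\lceil\log_2((M+1)Q)\rceil=O(\log Q)$. It gives a vertex $Y$ of law $\pi$
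with
\begin{equation}\label{eq:target}
       \EE\,d(X_0,Y)=O(\sqrt M\log Q/\beta),\qquad J(Y)\le1/Q .
\end{equation}

\proofstep{The walk stays close to the target.}
For $1\le j\le M$, the stretch of the walk from time $k_j$ to time $k_{j-1}$
is part of $Z_j$. Our choice of $\tau$ gives
$\tau k_{j-1}\le3Q^{1-j}/\beta^2$. Summing Lemma~\ref{lem:drift} over these
stretches, we get
\[
 \EE[\psi_Y(X_N)-\psi_Y(X_0)]
 \le\frac1\beta\sum_{j=1}^M\sqrt{24Q\,\alpha_jI(Z_j;Y)}
 \le\frac{\sqrt{24QMJ(Y)}}\beta\le\frac{\sqrt{24M}}\beta .
\]
Replacing $\psi_Y$ by the distance to $Y$ at the two ends costs at most
$\sqrt{2\tau}\le1/\beta$. Together with \eqref{eq:target}, this shows that
\[
       B:=\EE\,d(X_N,Y)=O(\sqrt M\log Q/\beta).
\]

\proofstep{From nearly independent vertices to the average distance.}
We have $I(X_N;Y)\le J(Y)\le1/8$. By Pinsker's inequality, the probability of
any event under the law of $(X_N,Y)$ is within $1/4$ of its probability under
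$\pi\otimes\pi$. Since $d(X_N,Y)\le2B$ with probability at least $1/2$, some
ball $A$ of radius $2B$ has $\pi(A)\ge1/4$.

For $t\ge0$, the set $S_t=\{v:d(v,A)>t\}$ has measure at most $3/4$. Hence
$c(\partial S_t)\ge\beta\pi(S_t)\log(4/3)$, and
\[
 \sum_v\pi(v)d(v,A)=\int_0^\infty\pi(S_t)\,dt
 \le\frac1{\beta\log(4/3)}\int_0^\infty c(\partial S_t)\,dt
 \le\frac1{\beta\log(4/3)} .
\]
The last step uses $\sum_ec_e\ell_e=1$. Joining two vertices through the
center of $A$ gives $D_\ell\le4B+7/\beta$. Finally,
$\sqrt M\log Q=O(\sqrt{\log\log n\,\log\log\log n})$.
\end{proof}

\section{Flow-expander decompositions}\label{sec:decomp}

\begin{proof}[Proof of Corollary~\ref{cor:decomp}]
Make each isolated vertex a part. Write $w(U)=\sum_{v\in U}\deg(v)$, always
using degrees in the original graph. We process sets recursively. A singleton
is final, and a disconnected set is split into its components at no cost.
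For any other set $U$, let $\pi_U(v)=w(v)/w(U)$.

Suppose first that $F(G[U],\pi_U)\ge\phi\,w(U)$. Given a demand that respects
the degrees, send each commodity through an intermediate vertex distributed
according to $\pi_U$. The legs with terminal $u$ and intermediate vertex $z$
have total demand at most $w(u)\pi_U(z)=w(U)\pi_U(u)\pi_U(z)$. They can all
be routed with congestion $1/\phi$, so $U$ is final.

Otherwise the definition of $\gamma(n)$ gives a nonempty proper $S\subset U$
with
\[
       c(S,U\setminus S)\le\gamma(n)\,\phi\,w(S)\log\frac{w(U)}{w(S)} .
\]
Recurse on $S$ and $U\setminus S$. Charge
$\gamma(n)\phi\,w(v)\log(w(U)/w(S))$ to each $v\in S$. The sets containing a
fixed vertex decrease, so its logarithms add up to at most
$\log(w(V)/w(v))$. The total charge is therefore at most
\[
 \gamma(n)\,\phi\sum_vw(v)\log\frac{w(V)}{w(v)}\le2\gamma(n)\,\phi W\log n,
\]
because a distribution on $n$ points has entropy at most $\log n$.
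Theorem~\ref{thm:upper} bounds $\gamma(n)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Let $M$ be a large power of two. Define
\[
 a_j=M^2(2M)^{M-j}\quad(0\le j\le M),\qquad T=M^2a_1,\qquad
 s_j=T/a_j=M^2(2M)^{j-1}\quad(1\le j\le M).
\]
The graph has $M$ factors. The label in factor $j$ holds about $s_j$ bits,
and each step of that label takes about $a_j$ moves. Thus any one label can
be rewritten in about $T$ moves. We show that $\beta=\Omega(1/T)$, but that
rewriting all the labels takes $\Omega(T\sqrt{M/\log M})$ moves.

\subsection{The graph}

\paragraph{Positions.}
Factor $j$ has a position $t_j$ on a cycle of length $N_j=4Ma_j$. Divide the
cycle into blocks by writing $t_j=Mq_j+r_j$, where $0\le r_j<M$ and
$q_j\in\mathbb Z/(4a_j)\mathbb Z$. Let $|q_j|$ be the cyclic distance to
zero and put $b_j=a_j/M$. Give $t_j$ the probability measure $\nu_j$
proportional to $\exp(-|q_j|/b_j)$. Under $\nu_j$ the offset $r_j$ is uniform
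and independent of $q_j$.

The \emph{left region} is $[-2a_j,-a_j)$ and the \emph{right region} is
$[a_j,2a_j)$. Each consists of $b_j$ blocks of weight at least $e^{-2}$. All
blocks together have weight at most $3b_j$, so each region has measure at
least $e^{-2}/3$.

\paragraph{Labels.}
Let $H_j$ be a cubic bipartite multigraph with $2^{s_j}$ vertices on each
side and second adjacency eigenvalue at most $2\sqrt2$. Such graphs exist in
every size~\cite{MSS18}. By the easy direction of Cheeger's inequality their
edge expansion is bounded below by an absolute constant. The label of factor
$j$ is an edge of $H_j$, with the uniform measure.

A vertex of $G$ specifies a position and a label in every factor. Let $\pi_0$
be the product of the measures above. Changing each position by at most $M$
changes each $q_j$ by at most one. It therefore changes $\pi_0$ by a factor
of at most
\begin{equation}\label{eq:smooth}
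       \exp\Bigl(\sum_j1/b_j\Bigr)\le e^{2/M}\le2 .
\end{equation}

\paragraph{Edges.}
Let $h^1,\ldots,h^M\in\{\pm1\}^M$ be the rows of a Hadamard matrix, and let
$e_1,\ldots,e_M$ be the unit vectors. Orthogonality of the columns says that
\begin{equation}\label{eq:hadamard}
       \sum_{i=1}^Mh^i_j\,h^i=Me_j .
\end{equation}
Put $\Gamma=\{h^1,\ldots,h^M,e_1,\ldots,e_M\}$. There are two kinds of edges.
\begin{itemize}
\item For each vertex $x$ and each $g\in\Gamma$, a \emph{move} of capacity
$\pi_0(x)/(2M)$ joins $x$ to $x+g$. Here $g$ is added to the positions and
the labels are unchanged.
\item Suppose $x$ and $x'$ differ only in label $j$. A \emph{switch} of
capacity $\pi_0(x)/a_j$ joins them if $t_j$ is in the left region and the two
labels share their left endpoint in $H_j$. The same rule applies with left
replaced by right.
\end{itemize}
The moves have total capacity one. By \eqref{eq:smooth} and
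$\sum_j1/a_j\le2/M^2$, the weighted degree of $x$ is $\Theta(\pi_0(x))$.

\subsection{Every cut is large}

For a function $f$ on $V$, write
$\mathcal T(f)=\sum_{uv\in E}c_{uv}|f(u)-f(v)|$. In this subsection $\|f\|$
is the $L^1(\pi_0)$ norm, and $\EE_j$ averages over the position and label of
factor $j$. Averaging operators on independent coordinates commute and
contract this norm. If $\mathcal A,\mathcal B$ are two of them, then
\begin{equation}\label{eq:commute}
       \|f-\mathcal A\mathcal Bf\|\le\|f-\mathcal Af\|+\|f-\mathcal Bf\| .
\end{equation}

\begin{lemma}[Each factor sees the whole capacity]\label{lem:factor}
For every $j$ and $f$, $\|f-\EE_jf\|\le Ca_j\mathcal T(f)$.
\end{lemma}
\begin{proof}
Write $\nabla_gf(x)=f(x+g)-f(x)$. The capacities of the moves give
$\sum_{g\in\Gamma}\|\nabla_gf\|\le2M\mathcal T(f)$.

\proofstep{Averaging the block.}
By \eqref{eq:hadamard}, a shift by $Me_j$ is a path of $M$ moves that uses
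each $h^i$ once, with some sign. Every point on this path is within $M$ of
its start in each position. Hence \eqref{eq:smooth} gives
\[
       \|\nabla_{Me_j}f\|\le2\sum_i\|\nabla_{h^i}f\|\le4M\mathcal T(f).
\]
Route every block to $q_j=0$ along a shorter arc of the cycle. The weights
decay geometrically, so the mass passing between two adjacent blocks is at
most $2b_j$ times the mass of either block. Thus $f$ is within
$2b_j\|\nabla_{Me_j}f\|$ of its value at $q_j=0$. It is within twice that of
its average over $q_j$. This distance is at most $16a_j\mathcal T(f)$.

\proofstep{Averaging the offset.}
Two offsets in a block are joined by moves in direction $e_j$ inside that
block. So $f$ is within
$M\|\nabla_{e_j}f\|\le2M^2\mathcal T(f)\le2a_j\mathcal T(f)$ of its average
over $r_j$. Let $\bar f$ be the average of $f$ over $t_j$. By
\eqref{eq:commute},
\begin{equation}\label{eq:position}
       \|f-\bar f\|\le18a_j\mathcal T(f).
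\end{equation}

\proofstep{Averaging the label.}
Let $\mathcal L$ average over the three labels with the same left endpoint,
and define $\mathcal R$ similarly. Let $\chi$ indicate that $t_j$ is in the
left region. The switches give
$\|\chi(f-\mathcal Lf)\|\le a_j\mathcal T(f)$. Since $\bar f$ does not depend
on $t_j$,
\[
 \frac{e^{-2}}3\|\bar f-\mathcal L\bar f\|
 \le\|\chi(\bar f-\mathcal L\bar f)\|
 \le\|\chi(f-\mathcal Lf)\|+2\|f-\bar f\|\le Ca_j\mathcal T(f).
\]
The same holds for $\mathcal R$, so
$\|\mathcal L\bar f-\mathcal R\bar f\|\le Ca_j\mathcal T(f)$.

Fix the other factors. Regard $\mathcal L\bar f$ as a function on the left
vertices of $H_j$ and $\mathcal R\bar f$ as a function on its right vertices.
Apply edge expansion to the level sets of the combined function. Its mean
distance from its median is at most $C$ times its mean difference across an
edge. Averaging over the other factors shows that $\mathcal L\bar f$ is
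within $Ca_j\mathcal T(f)$ of a function that does not depend on factor $j$.
By the preceding display and \eqref{eq:position}, so is $f$. The distance
from $f$ to $\EE_jf$ is at most twice its distance to any such function.
\end{proof}

\begin{lemma}[Cut bound]\label{lem:lower-cuts}
If $\pi$ is within an absolute constant factor of $\pi_0$ at every vertex,
then $\beta(G,\pi)=\Omega(1/T)$.
\end{lemma}
\begin{proof}
Let $\theta_k$ be the least probability of a point in factor $k$. Since
$\nu_k\ge e^{-2M}/N_k$ and $\log N_k=O(M\log M)$, we have
$\log(1/\theta_k)\le Cs_k$.

Take a nonempty $S$ with $\pi_0(S)\le1/2$. Let $j\le M$ be the largest index
such that $\pi_0(S)\le\frac12\prod_{k<j}\theta_k$. Then
$\pi_0(S)\ge\frac12\prod_{k\le j}\theta_k$, by maximality if $j<M$ and by
nonemptiness if $j=M$. The $s_k$ grow geometrically, so
$\log(1/\pi_0(S))\le Cs_j$.

The function $p=\EE_j\cdots\EE_M\one_S$ is the conditional probability of $S$
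given the first $j-1$ factors. By the choice of $j$ it never exceeds $1/2$.
Using \eqref{eq:commute} and Lemma~\ref{lem:factor},
\[
 \pi_0(S)\le2\EE_{\pi_0}[p(1-p)]=\|\one_S-p\|
       \le C\sum_{k\ge j}a_k\,c(\partial S)\le Ca_j\,c(\partial S).
\]
Since $a_js_j=T$, this gives
$c(\partial S)=\Omega(\pi_0(S)\log(1/\pi_0(S))/T)$.

It remains to change the measure. If $\pi_0(S)\le1/2$, then
$\pi(S)\log(1/\pi(S))=O(\pi_0(S)\log(1/\pi_0(S)))$. Otherwise use
$\pi(S)\log(1/\pi(S))\le\pi(V\setminus S)$ and apply the bound to
$V\setminus S$.
\end{proof}

\subsection{Most pairs are far apart}

Give every move length one and every switch length zero. Then
$\sum_ec_e\ell_e=1$.

Along a path, list the switches of factor $j$ and group consecutive ones into
maximal \emph{runs} in the same region. A \emph{$j$-crossing} is the sequence
of moves between the last switch of one run and the first switch of the
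next. The $j$-crossings are disjoint, and they alternate between
left-to-right and right-to-left.

\begin{lemma}[Reversals at many scales]\label{lem:reversals}
A path with at least $s_j/2$ $j$-crossings for every $1\le j\le M$ has
$\Omega(T\sqrt{M/\log M})$ moves.
\end{lemma}
\begin{proof}
Put $w_j=a_j/2$, so that $w_{j-1}=Ma_j$ and $w_j$ divides $w_{j-1}$. Append
fewer than $w_0=T/M$ zero steps to make the number $m$ of steps a multiple of
$w_0$. Divide the steps into consecutive \emph{$j$-windows} of length $w_j$.

Choose a uniformly random step. Let $\sigma\in\Gamma\cup(-\Gamma)\cup\{0\}$
be its displacement and let $W_j$ be the $j$-window containing it. Define the
velocity of position $j$ at two adjacent time scales by
\[
       v_j=\EE[\sigma_j\mid W_j],\qquad\bar v_j=\EE[\sigma_j\mid W_{j-1}].
\]

\proofstep{Crossings force the two velocities apart.}
Fix a $(j-1)$-window and lift the trajectory of $t_j$ in it to the integers.
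Its range has length at most $Ma_j<N_j-4a_j$. It therefore meets at most one
translate of $[-2a_j,2a_j)$ by a multiple of $N_j$. Every left-to-right
crossing inside the window has displacement at least $2a_j$, and every
right-to-left crossing has displacement at most $-2a_j$.

Suppose $\bar v_j\ge0$ on this window, the other case being symmetric. Take a
right-to-left crossing inside it and discard the incomplete $j$-windows at
its two ends. This removes at most $2w_j=a_j$ steps, so the remaining
$j$-windows have total displacement at most $-a_j$. They contribute at least
$a_j$ to the sum
\[
       \Delta=\sum_{j\text{-windows in this window}}w_j\,|v_j-\bar v_j| .
\]
Different crossings use different $j$-windows. Since directions alternate,
the window contains at most $1+2\Delta/a_j$ crossings.

Each boundary between $(j-1)$-windows is straddled by at most one crossing.
Summing over the windows gives
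$s_j/2\le2m/w_{j-1}+2m\,\EE|v_j-\bar v_j|/a_j$. After multiplying by $a_j$,
\begin{equation}\label{eq:velocity}
       T/2\le2m/M+2m\,\EE|v_j-\bar v_j| .
\end{equation}

\proofstep{The information telescopes.}
Since $|\sigma_j|\le1$ and $W_j$ determines $W_{j-1}$, Pinsker's inequality
and Jensen's inequality give
\[
       \EE|v_j-\bar v_j|\le\sqrt{2I(\sigma;W_j\mid W_{j-1})}.
\]
By the chain rule these informations sum to at most the entropy of $\sigma$,
which is at most $\log(4M+1)$. Summing \eqref{eq:velocity} over $j$ and
applying Cauchy--Schwarz gives
\[
       MT/2\le2m+2m\sqrt{2M\log(4M+1)} .
\]
Thus $m=\Omega(T\sqrt{M/\log M})$. Removing the zero steps changes $m$ by
less than $T/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\pi$ be proportional to weighted degree. It is within a constant factor
of $\pi_0$, so Lemma~\ref{lem:lower-cuts} gives $\beta(G,\pi)=\Omega(1/T)$.
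In particular $G$ is connected.

\proofstep{The flow value.}
One run keeps the label among the three edges at a vertex of $H_j$. From a
given label, at most $2\cdot3^{s_j/2}$ labels can be reached with at most
$s_j/2$ runs, out of $3\cdot2^{s_j}$ labels in all. Choose two vertices
independently from $\pi$. The probability that their labels are related in
this way for some $j$ is at most $C\sum_j(\sqrt3/2)^{s_j}=o(1)$. For every
other pair, each joining path has at least $s_j/2$ $j$-crossings for every
$j$. Lemma~\ref{lem:reversals} and \eqref{eq:duality} give
\[
       \frac1{F(G,\pi)}\ge D_\ell=\Omega\bigl(T\sqrt{M/\log M}\bigr),
       \qquad\text{so}\qquad
       \frac{\beta(G,\pi)}{F(G,\pi)}=\Omega\bigl(\sqrt{M/\log M}\bigr).
\]

\proofstep{The size of the graph.}
We have $\log|V|=\Theta(s_M)$ and hence $\log\log|V|=\Theta(M\log M)$. Given
a large $n$, take the largest power of two $M$ for which $|V|\le n$. Then
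$M=\Theta(\log\log n/\log\log\log n)$, and the ratio above is
$\Omega(\sqrt{\log\log n}/\log\log\log n)$.

\proofstep{Unit capacities.}
The largest and smallest capacities differ by a factor
$\exp(O(M^2))=|V|^{o(1)}$, and every vertex meets $O(M)$ edges. Round each
capacity up to an integer multiple of the smallest one. This changes each
capacity and each degree by a factor of at most two, so both estimates
persist. Rescaling and replacing capacities by parallel edges gives the
multigraph.
\end{proof}

\section*{AI methodology}

This paper, including its proofs, was produced by an AI system (Claude). The
proofs have not been independently refereed or formally verified. Ideas taken
from earlier work are identified in Section~\ref{sec:prior}.

\end{document}
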